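\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\title{A note on Tamari intervals and $1324$-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\newcommand{\Tam}{\operatorname{\mathbf{Tam}}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\word}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
  A domino is a $1324$-avoiding permutation cut by a horizontal line into a
  lower part avoiding $132$ and an upper part avoiding $213$. We view
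  dominoes as coloured Tamari intervals, and study them with weights
  related to the valence weights used by Chapoton for intervals.

  We prove that the growth rate of $1324$-avoiding permutations is at most
  $49/4=12.25$. This is below the bound $13.5$ of Bevan, Brignall, Elvey
  Price and Pantone, and below the bound $13.002$ that Claesson, Jel\'inek
  and Steingr\'imsson deduced from a conjecture. The proof needs no computer.
  We also give a bijection between dominoes and synchronized Tamari
  intervals, which solves a problem posed by the first four authors.
\end{abstract}

\section{Forests and dominoes}

A \emph{forest} $F$ is a finite sequence of rooted plane trees, and $|F|$ is
its number of vertices. A nonempty forest is written $F=(L,R)$, where $L$ is
the forest of descendants of the first root and $R$ is made of the other
trees. Reading $L$ and $R$ as left and right subtrees identifies the forests
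on $n$ vertices with the elements of the Tamari lattice $\Tam_n$. We take the
right comb as its minimum. The outgoing valence of $F$ in the Hasse diagram
is then the number of vertices that have a next sibling, the roots being
regarded as siblings.

A permutation is seen as a set of points in the plane, in which a point is
smaller than the points to its north-east. Suppose that the permutation
avoids $132$. Then each point has at most one upper cover, and the points
smaller than it come immediately to its left. So the Hasse diagram is a
forest, with the maximal points as roots, and reading from left to right gives
its postorder. This is a classical bijection between $132$-avoiding
permutations and forests. In the same way, a $213$-avoiding permutation is a
forest read in preorder, with the minimal points as roots.

A \emph{domino} \cite{BBEP} is a $1324$-avoiding permutation together with a
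horizontal line, such that the points below the line avoid $132$ and those
above avoid $213$. Either part may be empty. There are $1,2,6,22,91$ dominoes
with $0,1,2,3,4$ points.

\medskip

\textbf{Convention:} the lower points and their forest are \emph{red}, the
upper ones are \emph{blue}. The \emph{span} of a point is the smallest
interval of positions containing it and its descendants. A red point is at
the right end of its span, and a blue point is at the left end.

\begin{lemma}
  \label{shuffle}
  Dominoes are the shuffles of a red forest in postorder with a blue forest
  in preorder in which no red point and blue point both lie in the span of
  the other.
\end{lemma}
\begin{proof}
  An occurrence of $1324$ cannot have three points of the same colour. It
  therefore consists of a red point, a blue point, an ancestor of the former
  and a descendant of the latter, in this order. The two middle points then
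  lie in each other's span, and the converse is clear.
\end{proof}

\section{The case of $1324$-avoiding permutations}

Let $a_n$ be the number of permutations of size $n$ that avoid $1324$. The
limit $\mu=\lim a_n^{1/n}$ exists \cite{Arratia,MT}, and $1324$ is, up to
symmetry, the only pattern of size $4$ for which this limit is unknown. Series
analysis suggests that $\mu=11.600\pm0.003$ \cite{CGZ}.

The upper bound $16$ of \cite{CJS} was lowered to $13.93$ and $13.74$ by
B\'ona \cite{Bona1,Bona2}, who forbids short factors in shuffles. Dominoes
then gave $10.271\leq\mu\leq13.5$ \cite{BBEP}. Among recent preprints,
\cite{Norton} raises the lower bound and \cite{Brignall} approaches $\mu$
through automata on shuffles. The latter seems the closest in spirit to
Section \ref{series}; we have not compared the two in detail, and we use
neither preprint. It is also shown in \cite{CJS} that a conjecture on
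inversions would imply $\mu\leq e^{\pi\sqrt{2/3}}\simeq13.002$. The following
theorem gives more, unconditionally.

\begin{theorem}
  \label{bound}
  One has $\sum_{n\geq0}a_n(4/49)^n<4$. In particular $\mu\leq12.25$.
\end{theorem}

The proof is in Section \ref{series}. We know of no smaller upper bound in
the literature. The theorem does not determine $\mu$, and it says nothing
about the conjecture on inversions itself.

\medskip

It is proved in \cite[\S3]{BBEP}, by solving a functional equation, that there
are $\frac{2(3n+3)!}{(n+2)!\,(2n+3)!}$ dominoes with $n$ points. The authors
ask for a bijection with one of the other families counted by these numbers.
One such family consists of the \emph{synchronized} intervals of $\Tam_{n+1}$,
those whose two ends have the same canopy (the same sequence of orientations
of the leaves).

\begin{theorem}
  \label{bijection}
  There is an explicit bijection between dominoes with $n$ points and
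  synchronized intervals of $\Tam_{n+1}$. It sends the half-turn of dominoes
  to the duality of intervals.
\end{theorem}

The proof is in Section \ref{tamari}, and rests on a theorem of Fang, Fusy and
Nadeau \cite{FFN}. Composing with \cite{FPR} gives a bijection between
dominoes and rooted nonseparable planar maps.

\medskip

Both results share features with the method of \cite{Cha18}. There, the recursive
description of Tamari intervals of \cite{Cha06} is refined so as to follow
valences, at the price of an additional catalytic parameter, and a hidden
symmetry is read on the resulting equation. For Theorem \ref{bound}, we deform
the valence weight and follow it through a similar recursion, with
inequalities in place of equations. The weight then serves as a test vector
for a positive operator, as in the classical Collatz--Wielandt bound. Theorem
\ref{bijection} comes from a symmetry of the unweighted equation for dominoes. The use of
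Hasse forests for $1324$ goes back to \cite{Bevan}.

\section{Generating series}
\label{series}

We will cut a permutation into a chain of forests, in which consecutive
forests form a domino. The aim is to find a weight on forests such that the
blue forests that can follow a given red forest have a total weight controlled
by that of the red forest.

\subsection{Combinatorial description}

We use words in four letters $\sU,\sD,\sH,\sI$, whose heights are $1,-1,0,0$.
The \emph{code} $[F]$ of a nonempty forest is defined by
\begin{equation*}
  [(\emptyset,\emptyset)]=\sD,\quad [(L,\emptyset)]=\sI[L],\quad
  [(\emptyset,R)]=\sH[R],\quad [(L,R)]=\sU[L][R],
\end{equation*}
for $L$ and $R$ nonempty. The codes are the words whose partial height becomes
negative for the first time at the last letter.

A word is \emph{closed} if each letter $\sU$ or $\sI$ in it is immediately
followed by a code. Equivalently, after each such letter the partial height
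eventually goes below the level reached by this letter. The closed words are
freely generated by the \emph{blocks} occurring in
\begin{equation*}
  T_0=\sH+\sum_{F\neq\emptyset}\sU[F],\qquad
  T_1=\sD+\sum_{F\neq\emptyset}\sI[F].
\end{equation*}
A nonempty closed word ends with $\sH$ or $\sD$. Write $X^*=\sum_{i\geq0}X^i$
and put
\begin{equation*}
  M=\sU+\sD+\sH+\sI,\quad \Gamma=M^*,\quad K(s)=(T_0+sT_1)^*,\quad
  N=\Gamma-K(1).
\end{equation*}
Thus $N$ is the sum of the words that are not closed. Inequalities between
sums of words are meant coefficientwise.

Let $F$ be a forest with $d$ trees, and let $L_1,\dots,L_d$ be the forests of
descendants of its roots. Define $\word{F}$ as the product of $d$ blocks, the
$i$-th being $\sH$ if $L_i$ is empty and $\sU[L_i]$ otherwise. This word
determines $F$, and its letters correspond to the vertices in preorder. A
vertex has children if and only if its letter is $\sU$ or $\sI$, and then the
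letters of its descendants form the code that follows.

A \emph{filling} of $F$ attaches a word to each vertex, subject to the
following rule. List the vertices in postorder. For each vertex $c$, the
product of the words from $c$ (included) to the parent of $c$ (excluded) must
be closed. When $c$ is a root, this product runs to the end of the list. Let
$G_F$ be the sum, over all fillings, of the product of all the words. These
products are closed, by induction on $F$.

\begin{proposition}
  \label{words}
  Let $Q=\sU(\sH+\sI)^*$ and $X_n=\sum_{k\geq0}Q^k\,[s^k]K(s)^n$. Then
  $G_\emptyset=1$ and
  \begin{equation}
    \label{eq_G}
    G_{(L,R)}\leq G_L\,\big(\Gamma\, G_R-N X_{|R|}\big).
  \end{equation}
  Moreover, for $F$ nonempty and $L_1,\dots,L_d$ as above,
  \begin{equation}
    \label{eq_domino}
    \sum\word{B}\leq\Gamma G_{L_1}\,\Gamma G_{L_2}\cdots\Gamma G_{L_d},
  \end{equation}
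  where the sum runs over the dominoes whose red forest is $F$ and whose
  rightmost point is red, and $B$ is the blue forest.
\end{proposition}
\begin{proof}
  A filling of $(L,R)$ consists of a filling of $L$, a word $g$ and a filling
  of $R$, such that $g$ times the product of the last filling is closed. We
  exhibit pairs made of a word $g$ and a filling of $R$ that fail this
  condition.

  Attach any closed word to each vertex of $R$. This is a filling. Let $k$ be
  the total number of blocks from $T_1$ in these words, so that the partial
  height of their product never goes below $-k$. Take for $g$ a word of $N$
  followed by $k$ words of $Q$. After the word of $N$, the height never goes
  below its level at the end of this word. Hence the whole product is not
  closed. The filling determines $k$, and the factorization of $g$ is then
  found from its last $k$ letters $\sU$. So these pairs are distinct. Their
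  sum is $NX_{|R|}$, which proves \eqref{eq_G}.

  For \eqref{eq_domino}, cut $\word{B}$ at the red points and attach each
  piece to the red point that precedes it. The piece after the last root is
  empty. The initial piece and those after the other roots give the $d$
  factors $\Gamma$. A blue point between a red point $c$ and its parent lies
  in the span of this parent. By Lemma \ref{shuffle}, all its descendants come
  before this parent. So the pieces attached to $L_i$ form a filling. Finally,
  the pieces determine the domino.
\end{proof}

\subsection{Deformed valence weights}

Fix the constants
\begin{equation*}
  x=4/49,\quad p=0.2,\quad q=0.12,\quad z=0.107,\quad v=0.88,\quad
  \kappa=1-q/p=0.4.
\end{equation*}
Define a weight on forests by $W(\emptyset)=1$ and
\begin{equation}
  \label{eq_W}
  W(L,R)=W(L)\,\Big(p\,\big(W(R)-z^{|R|}\big)+q\,z^{|R|}\Big).
\end{equation}
For $z=0$, this would be the monomial $p^{\,j}q^{|F|-j}$, where $j$ is the
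outgoing valence of $F$. The terms in $z$ will account for the subtraction in
\eqref{eq_G}. By induction, $z^{|F|}\leq W(F)\leq p^{|F|}$.

The sums $C=\sum_Fz^{|F|}$ and $A=\sum_FW(F)$ therefore converge, and satisfy
\begin{equation*}
  C=1+zC^2,\qquad A=1+pA\,(A-\kappa C).
\end{equation*}
Both are at most $\sum_Fp^{|F|}<2$, which selects the roots
\begin{equation*}
  C=1.138753\ldots,\qquad A=1.165501\ldots
\end{equation*}

To compute $W$ letter by letter, we need a catalytic parameter $j$. It counts
the codes that remain to be read before a term in $z$ is complete. Consider
the Banach space of vectors
\begin{equation*}
  \xi=a\,\alpha-\sum_{j\geq1}k_j\,e_j,\qquad
  \|\xi\|=|a|+\sum_{j\geq1}|k_j|\,(3/2)^{j-1}<\infty,
\end{equation*}
with basis $\alpha,e_1,e_2,\dots$, and put $e_0=\alpha-\kappa e_1$. The letters
act on the right as follows, for $j\geq1$:
\begin{equation*}
  \begin{array}{c|cccc}
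    &\sH&\sI&\sU&\sD\\\hline
    \alpha& p\,e_0& q\,\alpha& pv\,\alpha& (q/v)\,e_0\\
    e_j& z\,e_j& z\,e_j& zv\,e_{j+1}& (z/v)\,e_{j-1}
  \end{array}
\end{equation*}
Since \eqref{eq_W} reads $W(L,R)=p\,W(L)\,(W(R)-\kappa z^{|R|})$, induction on
$F$ gives
\begin{equation*}
  \alpha[F]=W(F)\,e_0/v,\qquad e_j[F]=z^{|F|}\,e_{j-1}/v\quad(j\geq1).
\end{equation*}
It follows that, for $j\geq1$,
\begin{equation}
  \label{eq_T}
  \alpha T_0=pA\,e_0,\quad \alpha T_1=\frac{qA}{v}\,e_0,\quad
  e_jT_0=zC\,e_j,\quad e_jT_1=\frac{zC}{v}\,e_{j-1}.
\end{equation}
It also follows that the action of $\word{F}$ multiplies the coefficient of
$\alpha$ by
\begin{equation*}
  \omega(F)=\prod_{i=1}^d p\,W(L_i).
\end{equation*}

\subsection{Positivity and estimates}

Let $\pi$ be the linear form given by $\pi(\alpha)=1$ and
$\pi(e_j)=\pi_j=(0.35)^j/1.14$. This formula also holds for $j=0$. We write
\begin{equation*}
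  \pi(\xi)=a-m,\qquad m=\sum_{j\geq1}k_j\pi_j,
\end{equation*}
and define two closed convex cones
\begin{align*}
  \cP&=\Big\{\xi\ \Big|\ k_j\geq0\text{ for all }j,\
  \sum_{j\geq1}k_j(3/2)^{j-1}\leq a\Big\},\\
  \cC&=\{\xi\in\cP\mid m\geq a/10\}.
\end{align*}
As $\pi_1<1/3$, every $\xi\in\cP$ satisfies $\pi(\xi)\geq2a/3\geq\|\xi\|/3$.

\begin{lemma}
  \label{cones}
  Every letter preserves $\cP$, and the letters $\sH$ and $\sD$ send $\cP$
  into $\cC$. The operator $M$ preserves $\cC$, and
  $\pi(\xi M)\leq0.5911\,\pi(\xi)$ for $\xi\in\cP$.
\end{lemma}
\begin{proof}
  Let $\xi\in\cP$. Its images under $\sH$, $\sI$ and $\sU$ are in $\cP$
  because, respectively, $\kappa p+z\leq p$, $z\leq q$ and $3z/2\leq p$. Next,
  \begin{equation*}
    v\,\xi\sD=(qa-zk_1)\,e_0-z\sum_{j\geq1}k_{j+1}e_j .
  \end{equation*}
  Here $qa-zk_1\geq0$. So it suffices to check that
  $\frac23z(a-k_1)\leq(1-\kappa)(qa-zk_1)$, which holds since
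  $\frac23z\leq0.072=(1-\kappa)q$ and $1-\kappa\leq\frac23$. Both $\xi\sH$ and
  $\xi\sD$ have coordinates with $k_1\geq\kappa a$. As $\kappa\pi_1>1/10$,
  they are in $\cC$.

  One computes, for $j\geq1$,
  \begin{align*}
    \pi(\alpha M)&=(p+q/v)\,\pi_0+q+pv=0.59105\ldots,\\
    \pi(e_jM)/\pi_j&=z\,\big(2+1/(0.35\,v)+0.35\,v\big)=0.59435\ldots
  \end{align*}
  Hence $\pi(\xi M)\leq0.5911\,(a-m)$. The coefficient of $\alpha$ in $\xi M$
  is
  \begin{equation*}
    a'=(p+q+pv+q/v)\,a-(z/v)\,k_1\geq0.632\,a-0.397\,m,
  \end{equation*}
  where we used $k_1\leq m/\pi_1$. If $\xi\in\cC$, then
  \begin{equation*}
    0.9\,a'-\pi(\xi M)\geq0.2338\,m-0.0223\,a\geq0,
  \end{equation*}
  which says that $\xi M\in\cC$.
\end{proof}

The cone $\cP$ spans the space. So the lemma shows that $\Gamma^n$, and every
sum of words bounded by it, converges absolutely on each vector. It also shows
that an inequality $X\leq X'$ between such sums implies
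$\pi(\xi X)\leq\pi(\xi X')$ for $\xi\in\cP$.

Put $\tau=pv/(1-2q)$ and $\varphi=z/x=1.31075$. Note that $p/x=2.45$ and
$q/x=1.47$.

\begin{lemma}
  \label{estimates}
  One has
  \begin{align}
    \pi(\xi\Gamma)&\leq(p/x)\,\pi(\xi)&&\text{for }\xi\in\cP,\label{eq_free}\\
    \pi(\xi K(1))&\leq(q/x)\,\pi(\xi)&&\text{for }\xi\in\cC,\label{eq_closed}\\
    \pi(\xi K(\tau))&\geq\varphi\,\pi(\xi)&&\text{for }\xi\in\cP.\label{eq_tilt}
  \end{align}
\end{lemma}
\begin{proof}
  The first inequality follows from $1/(1-0.5911)<2.45$.

  For $0<s\leq1$, let $\chi(\xi)=\pi(\xi K(s))$. The identity
  $K(s)=1+(T_0+sT_1)K(s)$, together with \eqref{eq_T} and $1-zC=1/C$, gives
  \begin{align*}
    \chi(\alpha)&=1+A\,(p+qs/v)\,\chi(e_0),\\
    \chi(e_j)&=C\pi_j+(C-1)(s/v)\,\chi(e_{j-1})\qquad(j\geq1).
  \end{align*}
  Since $\chi(e_0)=\chi(\alpha)-\kappa\chi(e_1)$, we get
  \begin{equation*}
    \chi(e_0)=\frac{1-\kappa C\pi_1}{1-A\,(p+qs/v)+\kappa\,(C-1)\,s/v}.
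  \end{equation*}
  The ratios $\rho_j=\chi(e_j)/\pi_j$ are obtained by iterating an increasing
  affine map, so they form a monotone sequence. The values are as follows.
  \begin{equation*}
    \begin{array}{c|c|ccc}
      s&s/v&\chi(\alpha)&\rho_0&\rho_1\\\hline
      1&25/22&1.50251\ldots&1.46128\ldots&1.79705\ldots\\
      \tau&5/19&1.31174\ldots&1.31673\ldots&1.27612\ldots
    \end{array}
  \end{equation*}
  For $s=1$ the sequence increases. Thus $\chi(\xi)\leq1.5026\,a-1.797\,m$,
  which is at most $1.47\,(a-m)$ when $m\geq a/10$. For $s=\tau$ the sequence
  decreases. Thus $\rho_j<\varphi<\chi(\alpha)$ for $j\geq1$, and
  $\chi(\xi)\geq\varphi\,(a-m)$.
\end{proof}

\begin{lemma}
  \label{subtracted}
  For $\xi\in\cP$ and $n\geq0$, one has $\pi(\xi X_n)\geq\varphi^n\,\pi(\xi)$.
\end{lemma}
\begin{proof}
  We have $\alpha(\sH+\sI)=2q\,\alpha+p\kappa\,(\alpha-e_1)$, and
  $\alpha-e_1\in\cP$. Since words preserve $\cP$, it follows that
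  $\alpha Q-\tau\alpha\in\cP$, and then that $\alpha Q^k-\tau^k\alpha\in\cP$
  for all $k$. With \eqref{eq_tilt}, this gives
  \begin{equation*}
    \pi(\alpha X_n)\geq\pi(\alpha K(\tau)^n)\geq\varphi^n.
  \end{equation*}
  For $j\geq1$, we have $e_jQ^k=\big(zv/(1-2z)\big)^k e_{j+k}$. The $k$ blocks
  from $T_1$ that come next bring the index back to $j$, and it never reaches
  $0$. By \eqref{eq_T}, we get $e_jX_n=\gamma^ne_j$, where
  \begin{equation*}
    \gamma=\Big(1-zC-\frac{z^2C}{1-2z}\Big)^{-1}=1.160\ldots<\varphi .
  \end{equation*}
  Therefore $\pi(\xi X_n)\geq\varphi^na-\gamma^nm\geq\varphi^n(a-m)$.
\end{proof}

We can now show that the weight reproduces itself.

\begin{proposition}
  \label{main}
  For every forest $F$ and every $\xi\in\cC$, one has $\xi G_F\in\cC$ and
  \begin{equation}
    \label{eq_main}
    \pi(\xi G_F)\leq x^{-|F|}\,W(F)\,\pi(\xi).
  \end{equation}
  If $F$ is nonempty then, summing over the same dominoes as in
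  \eqref{eq_domino},
  \begin{equation}
    \label{eq_step}
    \sum\pi(\xi\word{B})\leq x^{-|F|}\,\omega(F)\,\pi(\xi).
  \end{equation}
\end{proposition}
\begin{proof}
  Each word in $G_F$ is empty or ends with $\sH$ or $\sD$. So $\xi G_F\in\cC$,
  by Lemma \ref{cones}.

  We prove \eqref{eq_main} by induction, the empty forest being trivial. Let
  $F=(L,R)$, $n=|R|$ and $\eta=\xi G_L$. Then $\eta$ and $\eta\Gamma$ are in
  $\cC$, and $\eta N$ is in $\cP$. By \eqref{eq_G}, the induction hypothesis
  for $R$ and Lemma \ref{subtracted},
  \begin{align*}
    x^n\,\pi(\xi G_F)&\leq W(R)\,\pi(\eta\Gamma)-z^n\,\pi(\eta N)\\
    &=\big(W(R)-z^n\big)\,\pi(\eta\Gamma)+z^n\,\pi(\eta K(1))\\
    &\leq x^{-1}\Big(p\,\big(W(R)-z^n\big)+q\,z^n\Big)\,\pi(\eta).
  \end{align*}
  The last step uses $W(R)\geq z^n$, \eqref{eq_free} and \eqref{eq_closed}.
  The induction hypothesis for $L$ and \eqref{eq_W} now give \eqref{eq_main}.

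  To get \eqref{eq_step}, apply \eqref{eq_main} and \eqref{eq_free}
  alternately to the right side of \eqref{eq_domino}, starting from the last
  factor. All the intermediate vectors are in $\cC$.
\end{proof}

\subsection{Summation along the staircase}

The next lemma is the greedy gridding of \cite[\S2]{BBEP}. We include its
short proof, because we need to know in which cell the extreme points lie.

\begin{lemma}
  \label{staircase}
  A permutation avoiding $1324$ can be partitioned into nonempty cells
  $C_1,\dots,C_k$ with the following properties, where $C_{k+1}=\emptyset$.
  \begin{itemize}
  \item For odd $i$, the cell $C_i$ avoids $213$, lies above $C_{i+1}$ and
    contains the leftmost point of $C_i\cup C_{i+1}$.
  \item For even $i$, the cell $C_i$ avoids $132$, lies to the left of
    $C_{i+1}$ and contains the highest point of $C_i\cup C_{i+1}$.
  \item For $j\geq i+2$, the cell $C_i$ lies to the north-west of $C_j$.
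  \end{itemize}
\end{lemma}
\begin{proof}
  Let $E_i$ be the set of points outside $C_1,\dots,C_{i-1}$. For odd $i$,
  choose an occurrence of $213$ in $E_i$ whose lowest point is as high as
  possible. Let $C_i$ consist of the points of $E_i$ above this lowest point,
  or of all $E_i$ if there is no occurrence. Then $C_i$ avoids $213$. It
  contains the leftmost point of $E_i$, which would otherwise form a $1324$
  with the chosen occurrence. For even $i$, apply the same construction
  reflected in the antidiagonal.

  Suppose that $i$ is odd and that $E_{i+2}$ is nonempty. The leftmost point
  of $E_{i+2}$ ends an occurrence of $132$ in $E_{i+1}$. Every point of $C_i$
  is above this occurrence, and so cannot be to its right. Hence $C_i$ is to
  the north-west of $E_{i+2}$. The even case is symmetric.
\end{proof}

Apply a half-turn to $C_i\cup C_{i+1}$ when $i$ is odd, and the reflection in
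the diagonal when $i$ is even. The result is a domino in which $C_i$ is red,
$C_{i+1}$ is blue and the rightmost point is red. Both symmetries exchange
north-west and south-east. So a cell gives the same forest in the two dominoes
that contain it: this is its Hasse forest, with siblings ordered from
south-east to north-west.

Call \emph{chain} a sequence of forests $F_1,\dots,F_i$, all nonempty except
possibly the last, together with a domino for each $j<i$ that has red forest
$F_j$, blue forest $F_{j+1}$ and a red rightmost point. A chain is
\emph{complete} if $F_i$ is empty. By Lemma \ref{staircase}, the
$1324$-avoiding permutations of size $n$ inject into the complete chains with
$n$ vertices in total.

We now prove Theorem \ref{bound}.

\begin{proof}
  Give a chain the positive weight
  \begin{equation*}
    \Psi=\pi\big(e_0\word{F_1}\cdots\word{F_i}\big)\,
    \prod_{j<i}\frac{x^{|F_j|}}{\omega(F_j)}.
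  \end{equation*}
  The vector $\xi=e_0\word{F_1}\cdots\word{F_i}$ is in $\cC$, and its
  coefficient of $\alpha$ is $\prod_{j\leq i}\omega(F_j)$. So a complete chain
  with $n$ vertices has $\Psi\geq\frac23x^n$.

  For an incomplete chain, \eqref{eq_step} applied to $\xi$ and $F_i$ says that
  the weights of its extensions by one forest add up to at most its own
  weight. By induction on the length, the complete chains have total weight at
  most that of the chains of length one. This is
  \begin{equation*}
    \sum_F\pi(e_0\word{F})\leq\pi(e_0\Gamma)\leq2.45 .
  \end{equation*}
  Hence $\sum_na_nx^n\leq\frac32\cdot2.45<4$.
\end{proof}

\section{Relation with Tamari intervals}
\label{tamari}

\subsection{A hidden symmetry}

This subsection explains where the bijection comes from; it is not needed for
the proof. Let $\Phi(u)$ count dominoes, with $t$ marking points and $u$
marking blue trees. If the first point is red, then cutting at the red points
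whose span begins there leaves a sequence of dominoes. If it is blue, it is a
new root grafted over some initial blue trees. These are analogues of the
cutting along the left border and of the grafting in \cite{Cha06,Cha18}. They
give
\begin{equation*}
  \Phi(u)=\frac{1}{1-t\,\Phi(u)}+tu\,\frac{u\,\Phi(u)-\Phi(1)}{u-1},
\end{equation*}
a form of the equation solved in \cite{BBEP}. With $Y=t\,\Phi(u)$ and
$w=1-1/u$, it becomes
\begin{equation*}
  t\,\Phi(1)=\frac{w}{1-Y}+\frac{Y}{1-w}-\frac{Yw}{t}.
\end{equation*}
Take now the equations for synchronized intervals in \cite[\S3.4]{Cha18}. In
the notation used there, and with $Y=\Theta'(u,u)/u$, they become
\begin{equation*}
  \Phi'(1,1)=\frac{Y}{1-Y}+\frac{w}{1-w}-\frac{Yw}{t}.
\end{equation*}
The two right sides are symmetric in $Y$ and $w$, and they agree when $Y=w$.
Read each monomial $Y^iw^j$ in their first two terms as a vertex with $i$
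incoming and $j$ outgoing edges. This suggests that the two families are the
same trees, oriented by two different rules. A general passage from catalytic
equations to trees is given in \cite{DS}.

\subsection{Dominoes as coloured intervals}

Let $S$ and $T$ be binary trees with vertices $1,\dots,m$ in inorder. Let
$\ell(e)+1$ be the smallest label in the subtree of $S$ rooted at $e$. Let
$r(e)$ be the largest label in the subtree of $T$ rooted at $e$. By
\cite{CP}, this identifies the intervals $S\leq T$ of $\Tam_m$ with the pairs
of maps such that $0\leq\ell(e)<e\leq r(e)\leq m$ and, for all $e<e'$:
\begin{itemize}
\item[(1)] if $\ell(e')<e$, then $\ell(e')\leq\ell(e)$;
\item[(2)] if $r(e)\geq e'$, then $r(e)\geq r(e')$;
\item[(3)] $\ell(e')<e$ and $r(e)\geq e'$ do not both hold.
\end{itemize}
The \emph{graph} of the interval has vertices $0,\dots,m$ and, for each $e$, an
edge from $\ell(e)$ to $r(e)$. At each vertex, order the outgoing edges by
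increasing $e$ and the incoming edges by decreasing $e$.

\begin{theorem}[Fang, Fusy and Nadeau {\cite[\S2--3]{FFN}}]
  \label{blossoming}
  Taking the graph is a bijection from the intervals of $\Tam_m$ to the
  isomorphism classes of unrooted trees with $m$ oriented edges, equipped at
  each vertex with a linear order on the outgoing edges and a linear order on
  the incoming edges.
\end{theorem}

In \cite{FFN}, the pair $(\ell,r)$ is drawn as a \emph{meandering tree}. The
trees of the statement are the \emph{bicolored blossoming trees}, in which two
buds at each vertex separate the two ordered lists.

By (1) and (2), the vertex $i$ has an outgoing edge if and only if
$\ell(i+1)=i$, and an incoming edge if and only if $r(i)=i$. For $0<i<m$, these
conditions say that the leaf between $i$ and $i+1$ is, respectively, a left
leaf of $S$ and a right leaf of $T$. By (3), at least one of them holds. So, as
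observed in \cite{FFN}, an interval is synchronized if and only if every vertex
of its graph is a source or a sink.

\begin{proposition}
  \label{coloured}
  Dominoes with $n$ points are in bijection with intervals of $\Tam_{n+1}$
  whose graph has its vertices coloured so that each blue vertex has exactly
  one outgoing edge and each red vertex has exactly one incoming edge.
\end{proposition}
\begin{proof}
  Number the points of a domino $1,\dots,n$ from left to right. Add a blue
  point $0$ and a red point $m=n+1$. For $0\leq i<m$, let $\ell(i+1)$ be the
  left end of the span of $i$ if $i$ is red, and $i$ itself if it is blue. For
  $0<i\leq m$, let $r(i)$ be the right end of the span of $i$ if $i$ is blue,
  and $i$ itself if it is red.

  Conditions (1) and (2) say that two spans of the same colour are nested or
  disjoint. Condition (3) fails when $\ell(j+1)<i\leq j<r(i)$ for some $i$ and
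  $j$. This forces $j$ to be red and $i$ to be blue, each in the span of the
  other. So (3) is the condition of Lemma \ref{shuffle}. A red span begins at
  a red point, so the only edge leaving a blue vertex $i$ is the edge $i+1$.
  Likewise, the only edge entering a red vertex $i$ is the edge $i$.

  Conversely, take a coloured interval. The vertex $0$ has no incoming edge,
  so it is blue. Similarly, $m$ is red. The only edge leaving a blue vertex
  $i$ must be the edge $i+1$. Hence $\ell(i+1)$ is red whenever $i<m$ is red.
  By (1), the intervals $[\ell(i+1),i]$ for these $i$ are nested or disjoint.
  They are therefore the spans of a unique red forest in postorder. The blue
  forest is recovered symmetrically, and (3) shows that the result is a
  domino.
\end{proof}

\subsection{Synchronized intervals}

We now prove Theorem \ref{bijection}.

\begin{proof}
  Call \emph{ordered tree} an unrooted tree with a linear order on all the
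  edges at each vertex. An orientation of an ordered tree is of type
  $\mathrm{S}$ if every vertex is a source or a sink. It is of type
  $\mathrm{D}$ if, at every vertex, either the first edge is outgoing and all
  the others are incoming, or the reverse.

  By Theorem \ref{blossoming}, the synchronized intervals of $\Tam_{n+1}$ are
  the ordered trees with $n+1$ edges and an orientation of type $\mathrm{S}$.
  By the same theorem and Proposition \ref{coloured}, the dominoes with $n$
  points are those with an orientation of type $\mathrm{D}$. Indeed, one lists
  first the outgoing edge of a blue vertex and the incoming edge of a red
  vertex, and then the other edges in their given order. The colour is
  recovered from the direction of the first edge.

  For each type, the direction of one edge at a vertex determines those of the
  others. As the graph is a tree, an orientation of any one edge extends
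  uniquely to an orientation of the given type.

  Define the \emph{anchor} of an ordered tree as its central edge if its centre
  is an edge, and as the first edge at its central vertex otherwise. Given a
  domino, keep its ordered tree and the direction of the anchor, and reorient
  the other edges according to type $\mathrm{S}$. This operation commutes with
  isomorphisms. Its inverse is the same operation with the two types
  exchanged.

  The half-turn of dominoes and the duality of intervals both act by
  $i\mapsto m-i$ on the vertices, exchanging $\ell$ and $r$. So both reverse
  all the edges and keep the ordered tree. This reversal commutes with the
  bijection.
\end{proof}

\section{Further properties}

The trees above give refined counts of dominoes.

\begin{proposition}
  The number of dominoes with $n$ points whose two forests have $j$ leaves in
  total is
  \begin{equation*}
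    \frac{2}{(n+1)(n+2)}\binom{n+2}{j}\,[y^n]\Big(\frac{1}{(1-y)^2}-1\Big)^j .
  \end{equation*}
\end{proposition}
\begin{proof}
  In Proposition \ref{coloured}, the leaves of the forests are the vertices of
  degree at least $2$ in the graph. An automorphism of an oriented ordered tree
  fixes the anchor and its ends, and so is trivial. Marking one of the $n+1$
  edges gives an ordered pair of planted ordered trees. Let $t$ mark vertices
  and $\lambda$ mark those of degree at least $2$. A vertex with $k$ children
  has $k+1$ possible places for the edge to its parent. Planted trees are thus
  counted by the series $y$ such that
  \begin{equation*}
    y=t\,\Big(1+\lambda\big((1-y)^{-2}-1\big)\Big).
  \end{equation*}
  The number sought is $\frac{1}{n+1}[t^{n+2}\lambda^j]\,y^2$, and Lagrange
  inversion gives the formula.
\end{proof}

For $n=1,2,3,4$ and $1\leq j\leq n$, these numbers are
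\begin{equation*}
  (2),\qquad(2,4),\qquad(2,12,8),\qquad(2,25,48,16).
\end{equation*}
Setting $\lambda=1$ recovers the count of dominoes in \cite{BBEP}, without
solving a catalytic equation.

\subsection{Open questions}

The exact value of $\mu$ remains unknown, and the constants of Section
\ref{series} are not claimed to be optimal. In \eqref{eq_G}, we subtract only
fillings of $R$ in which every word is closed. Subtracting all the forbidden
configurations would replace $z^{|R|}$ in \eqref{eq_W} by a weight obeying a
catalytic recursion of its own. Can the cones $\cP$ and $\cC$ be adapted to
such a weight, and does this give $\mu<12$?

The bijection of Theorem \ref{bijection} uses the centre of the tree to choose
between two opposite orientations. Can this choice be read directly on the
permutation?

\end{document}
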